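# Data Automata and Limits of Feasible Interpolation for Two-Variable Logic on Data Words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existential monadic two-variable logic on data words is decidable, but it is not closed under negation and it defines NP-complete languages. We show that any two disjoint languages of this logic are separated by a language in P. In particular, a language that is definable together with its complement is in P, so every fragment closed under negation is tractable. The separator is a fixed level of a hierarchy of linear and integer relaxations. Its correctness is proved by carrying out the Mayr–Kosaraju–Lambert decomposition on a solution of the relaxation instead of on a run. The same method shows that the ambiguity of a data automaton is either polynomial or exponential, that the alternative is decidable, and that in the polynomial case all runs can be listed in polynomial time. Finally, we classify the extensions of the logic by guarded regular predicates recognised by a finite monoid M. Polynomial-time separators always exist if M is a group. For every other M, there are two fixed sentences for which such a separator would solve Learning With Errors.

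## 1 Introduction

A *data word* is a sequence $w=(a_1,d_1)\cdots(a_n,d_n)$ of letters from a finite alphabet $\Sigma$, each paired with a value from an infinite domain. All data words in this paper are nonempty. We write $i\sim j$ if $d_i=d_j$, and call the equivalence classes of $\sim$ the *classes* of $w$. We write $i\oplus1=j$ if $j$ is the next position in the class of $i$.

The logic $\mathrm{EMSO}^2$ consists of the sentences $\exists X_1\cdots\exists X_m\,\varphi$, where $\varphi$ is first-order, has two variables, and uses the letters, the $X_i$, and the relations $<$, $+1$, $\sim$, $\oplus1$. Bojańczyk, David, Muscholl, Schwentick and Segoufin [3] proved that it is equivalent to *data automata* and that its satisfiability problem is decidable.

Much of the work on data words looks for a counterpart of the regular languages [2, 7]. Such a class should have decidable emptiness, be closed under Boolean operations, and have a tractable membership problem. Data automata meet the first requirement and miss the other two.

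**Example 1.** View data values as Boolean variables, initially 0, and a data word as a straight-line program. A factor labelled `arg arg nand` stores the NAND of the first two variables in the third. The letter `guess` stores an arbitrary bit. The last letter, `check`, asks that its variable be 1.

1. Let $L_1$ be the set of programs that pass the check for some choice of bits. One set variable can record the value of the current variable after each position, so $L_1$ is definable in $\mathrm{EMSO}^2$. It encodes circuit satisfiability and is NP-complete.
2. Let $L_2$ consist of the programs in $L_1$ without `guess`. The recorded values are now unique, so both $L_2$ and its complement are definable. The language $L_2$ encodes circuit evaluation and is P-complete.

The fragments known to be closed under negation, such as those of [7, 15], are tractable for reasons visible in their syntax. We ask whether tractability is forced. If a language and its complement are both definable, then the language is in $\mathrm{NP}\cap\mathrm{coNP}$. Must it be in P? We study a stronger property, whose name comes from proof complexity [12].

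**Definition 2 (Feasible interpolation).** A *separator* for two sentences $\varphi,\psi$ is a set of data words that contains every model of $\varphi$ and no model of $\psi$. A logic has *feasible interpolation* if any two of its sentences with no common model have a separator in P.

The question also arises for the extensions of the logic introduced by Guha, Manuel and Rishal [8]. For a regular language $L$, their *guarded regular predicate* $\widetilde L(x,y)$ holds if $x<y$, $x\sim y$, and the factor strictly between $x$ and $y$ belongs to $L$. For a finite monoid $M$, let $\mathrm{EMSO}^2[M]$ be the logic in which a sentence may use such predicates, all recognised by one morphism into $M$. The morphism may read the quantified sets as well as the letters. They prove satisfiability decidable when $M$ is a *linear band*, that is, an idempotent monoid whose ideals form a chain. The smallest nontrivial example is $U_1=(\{0,1\},\cdot)$.

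### Our Contributions

Our main result locates the limit of feasible interpolation among these logics.

**Theorem 3.** *Let $M$ be a finite monoid.*

1. *If $M$ is a group, then $\mathrm{EMSO}^2[M]$ has feasible interpolation. In particular, $\mathrm{EMSO}^2$ has feasible interpolation.*
2. *Otherwise, $\mathrm{EMSO}^2[M]$ has two sentences with no common model such that any separator in P yields a polynomial-time algorithm for Learning With Errors, with the parameters of Section 5.2.*

The first part is unconditional. The second must be a reduction from a problem believed to be hard, since all these logics have feasible interpolation if $\mathrm P=\mathrm{NP}$.

**Corollary 4.** *If a data language and its complement are both recognised by data automata, then the language is in P.*

The languages in Corollary 4 form the largest subclass of the data automata languages that is closed under complement. This class therefore meets all three requirements above, and by Example 1 the bound P cannot be lowered.

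Our second theorem gives another way in which data automata are forced to be tractable. The *ambiguity* of an automaton is the function that maps $n$ to the largest number of accepting runs on a word of length at most $n$.

**Theorem 5.** *For every data automaton exactly one of the following holds, and it is decidable which.*

1. *Its ambiguity is $2^{\Omega(n)}$.*
2. *Its ambiguity is bounded by a polynomial, and all its accepting runs on a given word can be listed in polynomial time.*

In particular, every unambiguous data automaton recognises a language in P.

Both theorems rest on one statement. We relax the notion of a run to that of a *$k$-strategy*, whose existence can be tested in polynomial time for fixed $k$. A rejected word may well have a $k$-strategy. We prove, however, that for $k$ large enough, an automaton with a $k$-strategy on some word has a run on some, possibly different, word. Applied to the product of two automata with disjoint languages, this gives a separator.

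The proof follows the decomposition used to decide reachability in vector addition systems. That decomposition needs exact counter values, whereas a strategy can be conditioned only on boundedly many positive facts. We bridge the gap by always conditioning on a maximal or an earliest possibility, so that the strategy itself excludes the alternatives.

The exponents of our polynomials are computable from the automata. We do not obtain a primitive recursive bound on them.

### Related Works

**Automata and logics on data words.** Björklund and Schwentick [2] compare candidate notions of regularity by expressiveness, closure properties and complexity of membership. Subclasses of data automata closed under complement include the bounded-reversal $\mu$-calculus of Colcombet and Manuel [7] and deterministic data walking automata [15]. Corollary 4 covers all such subclasses at once. For finite automata, the gap between polynomial and exponential ambiguity is classical [20].

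**Vector addition systems.** The schemes and the iteration lemma of Section 3.1 are due to Mayr [16], Kosaraju [11] and Lambert [13]; see also [14]. We add a variant with detours. We also use the acceleration of Karp and Miller [10]. The new step is the decomposition of strategies in Sections 3.2 and 3.3.

**Relaxations.** Strategies combine the Sherali–Adams hierarchy [19], the joint use of linear and affine relaxations [5], and singleton or cohomological consistency [6, 17, 21]. Those algorithms are usually analysed for a fixed template on arbitrary instances. Here the analysis exploits the linear order of the word.

**Feasible interpolation.** Cryptographic obstacles to feasible interpolation are known for strong proof systems [4], including obstacles based on Learning With Errors [1]. Section 5.2 follows this idea.

### Organisation of the Paper

Section 2 introduces data automata and strategies. Section 3 proves that a strategy of high level implies nonemptiness. Section 4 derives the results on separation and ambiguity. Section 5 treats guarded regular predicates, and Section 6 concludes.

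## 2 Data Automata and Strategies

### 2.1 Data Automata

We use a local presentation of data automata. Let $w$ have length $n$.

A *link* is a pair $(i,j)$ with $i\oplus1=j$. It is the *outgoing* link of $i$ and the *incoming* link of $j$. The *cuts* are $0,\dots,n$, where cut $t$ lies just after position $t$. The link $(i,j)$ *crosses* cut $t$ if $i\le t<j$, and it is *over* position $t$ if $i<t<j$. The cuts, positions and links are the *variables* of $w$.

**Definition 6 (Data automaton).** A data automaton $\mathcal A$ has finite sets $Q$ of states, $C$ of colours and $T$ of transitions, and two distinct states $q_{\rm in},q_{\rm fin}$. Each transition $\tau$ has a letter, two states $\mathrm{src}\,\tau,\mathrm{tgt}\,\tau$, and two values $\mathrm{in}\,\tau,\mathrm{out}\,\tau\in C\cup\{\bot\}$.

A *run* on $w$ assigns states to cuts, transitions to positions and colours to links, subject to the following constraints.

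- Cuts $0$ and $n$ get $q_{\rm in}$ and $q_{\rm fin}$.
- The transition $\tau$ at position $t$ has letter $a_t$. Moreover, $\mathrm{in}\,\tau=\bot$ exactly if $t$ has no incoming link, and $\mathrm{out}\,\tau=\bot$ exactly if $t$ has no outgoing link.
- Cuts $t-1$ and $t$ get $\mathrm{src}\,\tau$ and $\mathrm{tgt}\,\tau$. The incoming and outgoing links of $t$, when present, get $\mathrm{in}\,\tau$ and $\mathrm{out}\,\tau$.

The language $L(\mathcal A)$ is the set of words that have a run.

Thus "run" always means accepting run, and a run is determined by its transitions. The automata of [3] consist of a transducer and a class automaton. They take the above form, with the same number of runs, if we let a transition be a pair of their transitions with flags for the ends of the word and of the class.

The product $\mathcal A\times\mathcal B$ has pairs as states and colours. Its transitions are the pairs of transitions with the same letter and the same occurrences of $\bot$. It recognises $L(\mathcal A)\cap L(\mathcal B)$.

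**Fact 7 ([3]).** *Data automata and $\mathrm{EMSO}^2$ are effectively equivalent, and emptiness of data automata is decidable.*

### 2.2 Strategies

A *partial run* is a partial assignment to the variables that violates no constraint among the variables on which it is defined. Its size $|r|$ is the number of those variables. Two partial assignments are *compatible* if their union is a function.

**Definition 8 (Strategy).** Let $\mathcal S$ be a set of partial runs on $w$ of size at most $k$, and let $p\in\mathcal S$. A *$p$-weighting* is a map $x$ from the partial assignments of size at most $k$ to $\mathbb Q$ such that:

- **(W1)** $x(\emptyset)=1$;
- **(W2)** $x(r)=\sum_a x(r\cup\{z\mapsto a\})$ whenever $|r|<k$ and $r$ is undefined on the variable $z$;
- **(W3)** $x(r)=0$ unless $r\in\mathcal S$ and $r$ is compatible with $p$.

The set $\mathcal S$ is a *$k$-strategy* if it is nonempty and every $p\in\mathcal S$ has both a nonnegative $p$-weighting and an integer $p$-weighting.

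Let $x$ be a $p$-weighting. Applying (W2) to the variables of $p$ gives

$$x(r)=x(r\cup p)\quad\text{if $r$ is compatible with $p$ and $|r\cup p|\le k$.}\tag{1}$$

In particular, $x(r)=1$ for every $r\subseteq p$. Note also that if $p\subseteq p'$, then every $p'$-weighting is a $p$-weighting.

**Lemma 9.** *Let $\mathcal S$ be a $k$-strategy for $\mathcal A$ on $w$.*

- *(a) The set $\mathcal S$ is closed under restriction. Each member of size less than $k$ extends in $\mathcal S$ to any further variable.*
- *(b) The restrictions of size at most $k$ of a run form a $k$-strategy.*
- *(c) If $\mathcal S'$ is a $k$-strategy for $\mathcal B$ on $w$, then the pairs $(r,r')\in\mathcal S\times\mathcal S'$ with equal domains form a $k$-strategy for $\mathcal A\times\mathcal B$.*
- *(d) If $p\in\mathcal S$ and $k'\le k-|p|$, then $\{r\mid |r|\le k',\ r\cup p\in\mathcal S\}$ is a $k'$-strategy.*

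*Moreover, for fixed $\mathcal A$ and $k$, given $w$ and a set $Z$ of partial runs, one can compute in polynomial time the largest $k$-strategy disjoint from $Z$, or find that there is none.*

*Proof.* Item (a) follows from (1), (W2) and (W3). For (b), give weight 1 to the restrictions of the run and weight 0 to everything else. For (c), use the weightings $(r,r')\mapsto x(r)x'(r')$. For (d), restrict the $(r\cup p)$-weightings to size $k'$; they satisfy (W3) by (1).

For the last claim, start with all partial runs of size at most $k$ outside $Z$. Repeatedly delete a member that lacks one of its two weightings. Each test is a linear program or a system of linear equations over $\mathbb Z$, of polynomial size, and both are solvable in polynomial time [9]. No member of a strategy disjoint from $Z$ is ever deleted, and what remains is empty or a strategy. ∎

## 3 Decomposition of Strategies

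In this section we prove that an automaton with a strategy of high enough level has a nonempty language. We fix a data automaton $\mathcal A$.

### 3.1 Schemes

Identify a colour with its unit vector in $\mathbb Z^C$, and $\bot$ with $0$. The *effect* of $\tau$ is $\mathrm{eff}(\tau)=\mathrm{out}\,\tau-\mathrm{in}\,\tau$. Effects extend linearly to sequences and weighted sums of transitions.

A *configuration* $\gamma=(q,m)$ consists of a state and a vector $m\in(\mathbb N\cup\{\omega\})^C$. We write $\gamma(c)$ for $m(c)$. A *step* labelled $\tau$ leads from $(\mathrm{src}\,\tau,\ m+\mathrm{in}\,\tau)$ to $(\mathrm{tgt}\,\tau,\ m+\mathrm{out}\,\tau)$.

A sequence of steps from $(q_{\rm in},0)$ to $(q_{\rm fin},0)$ yields a data word with a run. Indeed, link each step with $\mathrm{in}\,\tau=c\in C$ to an earlier, still unused step whose $\mathrm{out}$ is $c$. The links form chains, and we give each chain its own data value.

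A *graph* $G$ has a set $F\subseteq C$ of *tracked* colours. Its vertices are finitely many configurations whose finite entries are exactly those in $F$. Its edges are some of the steps between its vertices. The *projection* of a configuration replaces its untracked entries by $\omega$. A *$G$-configuration* is one whose projection is a vertex, and a *$G$-step* is a step whose projection is an edge.

**Definition 10 (Scheme).** A scheme is a sequence
$$G_0,\ (\tau_1,m_1),\ G_1,\ \dots,\ (\tau_h,m_h),\ G_h$$
of graphs $G_j$, transitions $\tau_j$ and vectors $m_j\in(\mathbb N\cup\{\omega\})^C$. Put
$$\alpha_j=(\mathrm{tgt}\,\tau_j,\ m_j+\mathrm{out}\,\tau_j),\qquad \beta_{j-1}=(\mathrm{src}\,\tau_j,\ m_j+\mathrm{in}\,\tau_j),$$
with $\alpha_0=(q_{\rm in},0)$ and $\beta_h=(q_{\rm fin},0)$. We require $\alpha_j$ and $\beta_j$ to be $G_j$-configurations. Their projections are the *source* and the *sink* of $G_j$.

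The *characteristic system* of a scheme has an unknown $\phi_j(e)$ for each edge $e$ of $G_j$, and unknown vectors $\mu_1,\dots,\mu_h\in\mathbb Q^C$. Its equations say that:

- $\phi_j$ satisfies Kirchhoff's law for a unit flow from the source to the sink of $G_j$;
- $\mu_j(c)=m_j(c)$ whenever $m_j(c)$ is finite;
- $\mu_{j+1}+\mathrm{in}\,\tau_{j+1}=\mu_j+\mathrm{out}\,\tau_j+\mathrm{eff}(\phi_j)$ for $0\le j\le h$.

Here and below, $\mu_0$, $\mu_{h+1}$, $\mathrm{out}\,\tau_0$ and $\mathrm{in}\,\tau_{h+1}$ are zero. The *free* unknowns are the $\phi_j(e)$ and the $\mu_j(c)$ with $m_j(c)=\omega$. The *homogeneous* system is obtained by replacing all constant terms by zero.

The graph $G_j$ is *forward pumpable* if some cycle at its source can be executed from $\alpha_j$ and increases every untracked entry that is finite in $\alpha_j$. It is *backward pumpable* if some cycle at its sink can be executed so as to end in $\beta_j$ and decreases every untracked entry that is finite in $\beta_j$.

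**Definition 11 (Perfect scheme).** A scheme is perfect if:

- its graphs are strongly connected, forward pumpable and backward pumpable;
- its characteristic system has an integer solution;
- its homogeneous system has a solution in which all free unknowns are positive.

Perfectness is decidable, since pumpability is a coverability question [10].

For Theorem 5 we need to insert prescribed pieces into a run. A *detour* consists of vectors $\mu^*_j\in\mathbb N^C$ that agree with $m_j$ on its finite entries, and of sequences $\lambda_0,\dots,\lambda_h$ of transitions, in which some values of $\mathrm{in}$ and $\mathrm{out}$ may have been replaced by $\bot$. We require that $\lambda_j$ label a sequence of steps from the source to the sink of $G_j$, not necessarily along its edges, and that
$$\mathrm{eff}(\lambda_j)=(\mu^*_{j+1}+\mathrm{in}\,\tau_{j+1})-(\mu^*_j+\mathrm{out}\,\tau_j),\qquad \mu_0^*=\mu_{h+1}^*=0.$$

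**Lemma 12 (Iteration).** *If $\mathcal A$ has a perfect scheme, then $L(\mathcal A)\ne\emptyset$. Moreover, given a detour for it, for every large $N$ there is a sequence of $O(N)$ steps from $(q_{\rm in},0)$ to $(q_{\rm fin},0)$ made of transitions of $\mathcal A$ and of $N$ copies of each $\lambda_j$. The copies of $\lambda_j$ precede those of $\lambda_{j+1}$.*

*Proof.* Let $(\phi,\mu)$ be an integer solution, and let $(\psi,\nu)$ be an integer homogeneous solution that is positive on the free unknowns. After adding a multiple of the latter to the former, we have $\phi\ge1$ and $\mu\ge0$. By Euler's theorem, $G_j$ has a path $\pi_j$ from source to sink that uses each edge $e$ exactly $\phi_j(e)$ times. The paths $\pi_j$ and vectors $\mu_j$ form a detour, so the first claim follows from the second.

Let $u_j$ and $v_j$ be the forward and backward pumping cycles. Write $[u_j]$ and $[v_j]$ for their edge counts. Replace $(\psi,\nu)$ by a multiple so large that:

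- $\psi_j-\phi_j-[u_j]-[v_j]\ge1$ on every edge;
- the vector $\nu'_j=\nu_j+\mu_j^*-\mu_j$ exceeds $|u_j|+|v_{j-1}|$ in every entry where $m_j$ is $\omega$.

The other entries of $\nu'_j$ are zero, and we put $\nu'_0=\nu'_{h+1}=0$. Let $y_j$ be a path from sink to source with edge counts $\psi_j-\phi_j-[u_j]-[v_j]$. The sequence
$$u_j^N\,(\lambda_jy_j)^N\,\pi_j\,v_j^N$$
has effect $\mathrm{eff}(\phi_j)+N(\nu'_{j+1}-\nu'_j)$. It thus takes the vector $\mu_j+\mathrm{out}\,\tau_j+N\nu'_j$ to $\mu_{j+1}+\mathrm{in}\,\tau_{j+1}+N\nu'_{j+1}$.

We check that it can be executed. This is clear for the tracked colours, so let $c$ be untracked. Its value is at least $N$ after $u_j^N$ and at least $N$ before $v_j^N$. Between these points it is at least $N-O(1)$, since it changes by the same amount in each round of $\lambda_jy_j$. If $\alpha_j(c)=\omega$, the same argument covers $u_j^N$. If $\alpha_j(c)$ is finite, then $u_j^N$ starts with that value, and $u_j$ is executable from it and increases it. The part $v_j^N$ is symmetric.

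Joining these sequences by the transitions $\tau_j$ proves the lemma. ∎

### 3.2 Decompositions

Fix a $k$-strategy $\mathcal S$ on a word of length $n$. Given $p\in\mathcal S$, call $r$ *alive under $p$* if $r\cup p\in\mathcal S$. Enlarging $p$ can only shrink the set of alive partial runs. By (1), if a $p$-weighting is nonzero on $r$ and $|r|+|p|\le k$, then $r$ is alive.

A partial run *shows* a configuration $\gamma$ at cut $t$ if it gives $t$ the state of $\gamma$ and, whenever $\gamma(c)$ is finite, gives colour $c$ to at least $\gamma(c)$ links crossing $t$. It *shows* the step from $(\mathrm{src}\,\tau,\ m+\mathrm{in}\,\tau)$ labelled $\tau$ at position $t$ if it gives $\tau$ to $t$ and, whenever $m(c)$ is finite, gives colour $c$ to at least $m(c)$ links over $t$. In both cases, a minimal assignment with this property is a *witness*.

**Definition 13 (Decomposition).** A decomposition of $\mathcal S$ consists of a scheme, a member $p\in\mathcal S$, and positions $t_1<\dots<t_h$ called *pins*. Put $t_0=0$ and $t_{h+1}=n+1$. *Segment $j$* consists of the cuts $t_j,\dots,t_{j+1}-1$ and the positions between them. We require the following, where alive means alive under $p$.

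- **(D1)** The partial run $p$ gives $\tau_j$ to $t_j$. It is defined on the two cuts next to each pin, on the incoming and outgoing links of each pin, and on the cuts $0$ and $n$. If $m_j(c)$ is finite, then $p$ gives colour $c$ to exactly $m_j(c)$ links over $t_j$, and no alive partial run gives colour $c$ to another link over $t_j$.
- **(D2)** If an alive partial run shows a vertex $\gamma$ of $G_j$ at a cut $t$ of segment $j$, then it gives each tracked colour $c$ to exactly $\gamma(c)$ links crossing $t$.
- **(D3)** If an alive partial run gives $\tau$ to a position $t$ of segment $j$ and shows a vertex $\gamma$ of $G_j$ at cut $t-1$, then $G_j$ has an edge labelled $\tau$ out of $\gamma$.

By (D1), $p$ shows the source and the sink of $G_j$ at the first and the last cut of segment $j$. By (D2), an alive partial run shows at most one vertex of $G_j$ at a given cut of the segment.

The *size* of a decomposition is the sum of $|p|$ and the length of a description of its scheme. We say that $k$ is *large* if it exceeds a suitable computable function of $\mathcal A$ and this size. The partial runs constructed below have computably bounded size. Hence, for large $k$, Lemma 9(a) lets us extend them to further variables while keeping them alive.

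**Lemma 14.** *Consider a decomposition, and let $k$ be large.*

- *(a) Let $r$ be alive, with $|r\cup p|\le k/2$, and let $t$ be a cut of segment $j$. Then $r\cup W$ is alive for some witness $W$ at $t$ of a vertex that is reachable from the source of $G_j$.*
- *(b) If an alive partial run gives $\tau$ to a position $t$ of segment $j$ and shows a vertex $\gamma$ of $G_j$ at cut $t$, then $G_j$ has an edge labelled $\tau$ into $\gamma$.*

*Proof.* (a) We use induction on $t$. At the first cut, take the witness of the source contained in $p$. Now let $W$ be a suitable witness of $\gamma$ at $t-1$. Extend $r\cup W$ to position $t$, its links and cut $t$, and let $\tau$ be the transition at $t$. By (D3), there is an edge labelled $\tau$ from $\gamma$ to some $\gamma'$. The extension shows $\gamma'$ at $t$. Keep only $r$ and a witness of $\gamma'$.

(b) Restrict the partial run to position $t$ and a witness of $\gamma$. By (a), it extends to show a vertex at $t-1$. As in the proof of (a), a further extension shows at $t$ the head of an edge labelled $\tau$. By (D2), this head is $\gamma$. ∎

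Item (b) is the mirror image of (D3). For large $k$, decompositions are therefore preserved when both the word and the automaton are reversed.

The next lemma turns weightings into flows. Its proof uses no inequalities, so it applies to integer weightings as well as to nonnegative ones.

**Lemma 15.** *Consider a decomposition, let $k$ be large, and let $x$ be a $p$-weighting. For an edge $e$ and a position $t$, let $x_t(e)$ be the sum of $x(W)$ over the witnesses $W$ of $e$ at $t$. Then*
$$\phi_j(e)=\sum_{t\text{ in segment }j}x_t(e),\qquad \mu_j(c)=\sum_{\ell\text{ over }t_j}x(\{\ell\mapsto c\})$$
*is a solution of the characteristic system.*

*Proof.* Fix a segment $j$. For a vertex $\gamma$ and a cut $t$, define $x_t(\gamma)$ in the same way from the witnesses of $\gamma$. We claim that, for every position $t$ of the segment,

$$x_{t-1}(\gamma)=\sum_{e\text{ out of }\gamma}x_t(e),\qquad x_t(\gamma)=\sum_{e\text{ into }\gamma}x_t(e).\tag{2}$$

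By (W2), $x_{t-1}(\gamma)$ is the sum of $x(W\cup\{t\mapsto\tau\})$ over all transitions $\tau$ and all witnesses $W$ of $\gamma$ at $t-1$. Only alive terms contribute. For such a term, (D3) says that $\tau$ labels an edge $e$ out of $\gamma$. By (D2), $W$ contains the incoming link of $t$ exactly if $\mathrm{in}\,\tau$ is tracked.

The values of this link and of cut $t-1$ are determined by $\tau$, so adding or removing these variables does not change the weight. Removing them is a bijection from the alive terms with transition $\tau$ to the alive witnesses of $e$ at $t$. This proves the first identity. The second is symmetric, by Lemma 14(b).

At the first cut of the segment, (D2) implies that the only alive witness of a vertex is the witness of the source contained in $p$. So $x_t(\gamma)$ is 1 there for the source and 0 for the other vertices. The same holds for the sink at the last cut. Summing (2) over $t$ shows that $\phi_j$ is a unit flow from source to sink.

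It also follows from (2) that $\sum_\gamma x_t(\gamma)=x(\emptyset)$ at every cut of the segment. Fix a position $t$ of the segment and a transition $\tau$. Repeat this argument for the map $r\mapsto x(r\cup\{t\mapsto\tau\})$, taken to be zero on incompatible $r$. This map satisfies (W2) and (W3) up to size $k-1$. Evaluating at cut $t-1$ gives

$$\sum_{e\text{ labelled }\tau}x_t(e)=x(\{t\mapsto\tau\}).\tag{3}$$

Finally, let $n_t(c)$ be the sum of $x(\{\ell\mapsto c\})$ over the links $\ell$ crossing cut $t$. The colours of the links at a position are determined by its transition, so
$$n_t-n_{t-1}=\sum_\tau x(\{t\mapsto\tau\})\,\mathrm{eff}(\tau).$$
By (3), $n_t$ changes by $\mathrm{eff}(\phi_j)$ across segment $j$. It equals $\mu_j+\mathrm{out}\,\tau_j$ at the first cut and $\mu_{j+1}+\mathrm{in}\,\tau_{j+1}$ at the last. The equations $\mu_j(c)=m_j(c)$ for finite $m_j(c)$ follow from (D1). ∎

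### 3.3 Refinement

The *rank* of a graph is the pair formed by its number of untracked colours and its total number of vertices and edges. The rank of a scheme is the pair formed by the multiset of the ranks of its graphs and the number of entries $\omega$ in the vectors $m_j$. We order pairs lexicographically and multisets by the multiset order. The resulting order is well founded.

**Lemma 16.** *There is an increasing function $g$, computable uniformly in $\mathcal A$, with the following property. Let $k\ge g(N)$, and let $\mathcal S$ have a decomposition of size at most $N$ whose scheme is not perfect. Then $\mathcal S$ has a decomposition of size at most $g(N)$ and of smaller rank.*

*Proof.* By Lemma 15, the characteristic system has an integer solution and a nonnegative solution. Call an unknown *bounded* if it is bounded on the set of nonnegative rational solutions. A bound can then be computed by linear programming. We apply the first of the following cases that holds. In each case, the size of the result is computably bounded.

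**Case 1: some vertex of $G_j$ is not reachable from the source.** Delete all such vertices. The sink remains, by Lemma 14(a) at the last cut. Conditions (D1)–(D3) are preserved.

**Case 2: a free unknown $\mu_j(c)$ is bounded by $B$.** No alive $r$ gives colour $c$ to more than $B$ links over $t_j$. Otherwise, Lemma 15 applied to a nonnegative $(r\cup p)$-weighting would violate the bound. Add to $p$ an alive assignment of $c$ to as many links over $t_j$ as possible, and set $m_j(c)$ to their number. Condition (D1) holds by maximality, and there is one entry $\omega$ fewer.

**Case 3: an unknown $\phi_j(e)$ is bounded by $B$.** For the same reason, no alive partial run shows $e$ at more than $B$ positions of segment $j$. Add to $p$ an alive union of witnesses of $e$ at as many of these positions as possible. Extend $p$ to the cuts and links at these positions, and make them pins.

If $e$ leaves $(\mathrm{src}\,\tau,\ m+\mathrm{in}\,\tau)$ with label $\tau$, each new pin gets the pair $(\tau,m)$. Each new segment gets the graph $G_j$ without $e$. Condition (D1) at the new pins follows from (D2). Condition (D3) holds because, by maximality, no alive partial run shows $e$ at another position of the old segment. Thus $G_j$ is replaced by graphs of smaller rank.

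Suppose that none of these cases applies. Then every free unknown is positive on some recession direction of the polyhedron of nonnegative solutions. The sum of these directions is a homogeneous solution that is positive on all free unknowns. In particular, every edge lies on a cycle. Since Case 1 does not apply, all graphs are strongly connected. Only pumpability can fail.

**Case 4: $G=G_j$ is not forward pumpable.** We split segment $j$ into segments whose graphs track more colours.

*The new graphs.* For $G$-configurations, write $\gamma\le\gamma'$ if they have the same projection and $\gamma(c)\le\gamma'(c)$ for all $c$. In this case, reachability always refers to $G$-steps. Let $\mathrm{Cov}(\gamma)$ be the set of $G$-configurations without $\omega$ that lie below a configuration reachable from $\gamma$. Its complement among the $G$-configurations without $\omega$ is upward closed and has a computable finite set of minimal elements [10].

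Define $\gamma^*$ by acceleration: as long as $\gamma$ reaches some $\gamma'>\gamma$, replace by $\omega$ the entries in which $\gamma'$ is larger. Then $\gamma^*$ is computable, $\mathrm{Cov}(\gamma^*)=\mathrm{Cov}(\gamma)$, and $\gamma^*$ reaches nothing strictly above itself.

Let $H(\gamma)$ be the graph whose vertices are the configurations that are reachable from $\gamma^*$ and can reach $\gamma^*$. Its edges are the $G$-steps between them. An *exit* is a $G$-step from a vertex of $H(\gamma)$ to a configuration that is not a vertex. We have the following property.

> (†) No configuration reachable from $\gamma^*$ lies strictly above a vertex of $H(\gamma)$.

Indeed, the steps that take this vertex back to $\gamma^*$ would take the larger configuration strictly above $\gamma^*$. So the vertices form an antichain, which is finite by Dickson's lemma. It is computable, because by (†) a configuration reachable from $\gamma^*$ can reach $\gamma^*$ exactly if it can cover $\gamma^*$.

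If $\mathrm{Cov}(\gamma)\subseteq\mathrm{Cov}(\alpha_j)$, then $H(\gamma)$ tracks strictly more colours than $G$. Otherwise, from $\alpha_j$ we could make all untracked entries arbitrarily large and then return to the source, so $G$ would be forward pumpable.

*The new graphs satisfy (D2).* Call a $G$-configuration $\gamma$ *exact* at a cut $s$ of the segment if $p$ shows $\gamma$ at $s$ and no alive partial run gives a colour $c$ with $\gamma(c)$ finite to more than $\gamma(c)$ links crossing $s$. By (D1), $\alpha_j$ is exact at the first cut.

*Claim.* If $\gamma$ is exact at $s$, then every $G$-configuration $\zeta$ without $\omega$ that an alive partial run shows at a cut $t\ge s$ of the segment belongs to $\mathrm{Cov}(\gamma)$.

For $t=s$, exactness and (D2) give $\zeta\le\gamma$. Suppose that the claim first fails at some $t>s$. Take $\zeta$ minimal outside $\mathrm{Cov}(\gamma)$ with an alive witness at $t$. This witness has computably bounded size. Extend it to position $t$, its links and cut $t-1$, and let $\tau$ be the transition at $t$.

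By Lemma 14(b), $\tau$ labels an edge into the projection of $\zeta$. The extension shows at $t-1$ the $G$-configuration with state $\mathrm{src}\,\tau$ and vector $\max(\zeta-\mathrm{out}\,\tau,0)+\mathrm{in}\,\tau$. From this configuration, one $G$-step leads to a configuration at least as large as $\zeta$. So it is also outside $\mathrm{Cov}(\gamma)$, contrary to the choice of $t$. This proves the claim.

It follows that (D2) holds for $H(\gamma)$ at all cuts $t\ge s$ of the segment. Suppose that an alive partial run showed a vertex $\eta$ of $H(\gamma)$ and one more link of a colour $c$ with $\eta(c)$ finite. By (D2) for $G$, the colour $c$ is not tracked by $G$. Add one to $\eta(c)$ and replace the entries $\omega$ by 0. By the claim, the result is in $\mathrm{Cov}(\gamma^*)$. So $\gamma^*$ reaches a configuration strictly above $\eta$, contrary to (†).

Now let an alive partial run show a vertex $\eta$ of $H(\gamma)$ at a cut $t-1\ge s$ and give $\tau$ to the position $t$ of the segment. By (D3) for $G$, the transition $\tau$ labels an edge out of the projection of $\eta$. By (D2) for $H(\gamma)$, applied after adding the incoming link of $t$, we have $\eta\ge\mathrm{in}\,\tau$. So the partial run shows at $t$ either an edge or an exit of $H(\gamma)$.

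*The splitting.* Start with $\gamma=\alpha_j$ at the first cut $s$ of the segment, and repeat the following.

- Suppose that an alive partial run shows an exit of $H(\gamma)$ at a position $t>s$ of the segment. Choose the least such $t$. Let the exit lead from $\eta$ to $\eta'$ with label $\tau$. Add its witness to $p$, and extend $p$ to the cuts and links at $t$. Make $t$ a pin, with transition $\tau$ and vector $\eta-\mathrm{in}\,\tau$. The cuts $s,\dots,t-1$ form a new segment with graph $H(\gamma)$, and it satisfies (D3) by the minimality of $t$. By (D2) for $H(\gamma)$, condition (D1) holds at $t$ and $\eta'$ is exact at cut $t$. Continue with $\gamma=\eta'$ and $s=t$.
- Otherwise, (D2) and (D3) hold for $H(\gamma)$ on the rest of the segment. The proof of Lemma 14(a) gives an alive witness of a vertex $\eta$ of $H(\gamma)$ at the last cut. Add it to $p$. If $j<h$, set $m_{j+1}(c)=\eta(c)-(\mathrm{in}\,\tau_{j+1})(c)$ for the colours $c$ tracked by $H(\gamma)$. Condition (D1) follows from (D2), and entries that were already finite keep their values. Then stop.

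Let $\gamma_0,\gamma_1,\dots$ be the successive values of $\gamma$. Their sets $\mathrm{Cov}$ form a descending chain. We cannot have $\gamma_i^*\le\gamma_l^*$ with $i<l$. Otherwise $\gamma_{i+1}$ could cover $\gamma_i^*$, so it would be a vertex of $H(\gamma_i)$, whereas it is the target of an exit.

Each graph has finitely many exits. By the lemmas of Dickson and König, the tree of all possible sequences $\gamma_0,\gamma_1,\dots$ is finite, and it can be computed from the scheme. The splitting thus stops within a computable bound. It replaces $G$ by graphs of smaller rank.

**Case 5: some $G_j$ is not backward pumpable.** Reverse the word and the automaton, apply Case 4, and reverse again.

If no case applies, the scheme is perfect. ∎

**Proposition 17.** *One can compute numbers $N_0(\mathcal A)$ and $k_0(\mathcal A)$ such that every $k$-strategy with $k\ge k_0(\mathcal A)$, on any word, has a decomposition of size at most $N_0(\mathcal A)$ whose scheme is perfect.*

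*Proof.* There is a decomposition without pins, in which $p$ is defined on cuts $0$ and $n$ only. Its graph tracks no colour and has one vertex for each state and one edge for each transition. Let $N$ be its size, and apply Lemma 16 repeatedly.

Consider the sequences of schemes of decreasing rank whose $i$-th member has size at most $g^i(N)$. They form a computable, finitely branching tree with no infinite branch. So its height $H$ is computable. Take $N_0=g^H(N)$ and $k_0=g(N_0)$. ∎

By Proposition 17 and Lemma 12, we obtain the result of this section.

**Theorem 18.** *If some data word has a $k_0(\mathcal A)$-strategy for $\mathcal A$, then $L(\mathcal A)\neq\emptyset$.*

## 4 Tractability Results on Data Automata

### 4.1 Separation

**Theorem 19.** *Let $\mathcal A$ and $\mathcal B$ be data automata with disjoint languages, and let $k=k_0(\mathcal A\times\mathcal B)$. The set of words that have a $k$-strategy for $\mathcal A$ is in P, contains $L(\mathcal A)$, and is disjoint from $L(\mathcal B)$.*

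*Proof.* The first two claims follow from Lemma 9. Suppose that a word of $L(\mathcal B)$ has a $k$-strategy for $\mathcal A$. By Lemma 9(b) and (c), it has a $k$-strategy for $\mathcal A\times\mathcal B$. By Theorem 18, $L(\mathcal A)\cap L(\mathcal B)\ne\emptyset$, a contradiction. ∎

By Fact 7, $\mathrm{EMSO}^2$ has feasible interpolation. Corollary 4 is the case where $L(\mathcal B)$ is the complement of $L(\mathcal A)$. We also obtain a feasible form of Beth's definability theorem.

**Corollary 20.** *Let $\varphi(X)$ be an $\mathrm{EMSO}^2$ formula that is satisfied by at most one set $X$ on each data word. There is a polynomial-time algorithm that computes this set whenever it exists.*

*Proof.* Consider words with one marked position. The sentences "some $X$ satisfying $\varphi$ contains the mark" and "some $X$ satisfying $\varphi$ omits the mark" have no common model. Apply a separator with each position marked in turn. ∎

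### 4.2 Ambiguity

Fix $\mathcal A$, and let $N_0=N_0(\mathcal A)$. The *zones* of a scheme are its pins and segments, in their natural order.

**Definition 21 (Frame and fork).** A *frame* consists of a perfect scheme of size at most $N_0$ and a list of at most $N_0$ entries. Each entry specifies a colour, a start zone and an end zone. We require that:

- if $m_j(c)$ is finite, exactly $m_j(c)$ entries of colour $c$ start before pin $j$ and end after it;
- some entry ends at pin $j$ if $\mathrm{in}\,\tau_j\ne\bot$, and some entry starts there if $\mathrm{out}\,\tau_j\ne\bot$.

A *fork* for the frame consists of a word, two distinct runs on it, positions $t_1<\dots<t_h$, and distinct *designated* links, one for each entry. Both runs give $\tau_j$ to $t_j$. Each designated link has the zones of its entry, and it has the colour of its entry in both runs.

There are finitely many frames, and they can be computed. A decomposition from Proposition 17 defines a frame, whose entries describe the links in the domain of $p$.

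The words that have a fork for a frame $\Theta$ are recognised by a data automaton $\mathcal E_\Theta$, built as follows. An auxiliary automaton $\mathcal D_\Theta$ guesses the pins, the designated links and one marked position, and it checks the zones. Its state holds the current zone and the entries used so far, and the colour of a link holds its entry, if any. We obtain $\mathcal E_\Theta$ from $\mathcal A\times\mathcal A\times\mathcal D_\Theta$ by deleting the transitions in which:

- one of the first two components differs from $\tau_j$ at pin $j$; or
- one of them gives the wrong colour to a designated link; or
- the two are equal at the marked position.

**Lemma 22.** *If some frame has a fork, then the ambiguity of $\mathcal A$ is $2^{\Omega(n)}$.*

*Proof.* Let $\rho,\rho'$ be the runs of the fork, on a word $w$. Let $\lambda_j$ be the sequence of transitions of $\rho$ in segment $j$, with $\bot$ in place of the colour of each link that is not designated. Let $\mu_j^*$ count the designated links over $t_j$ by colour. Counting the designated links that cross each cut shows that this is a detour.

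Lemma 12 gives a sequence of $O(N)$ steps with $N$ copies of each $\lambda_j$. Link these steps as in Section 3.1. Then restore the other links of $w$. For each $l\le N$, these connect the $l$-th copies of $\lambda_0,\dots,\lambda_h$ exactly as they connect the segments of $w$. This is possible because none of them touches a pin. They point forward because the copies of $\lambda_j$ precede those of $\lambda_{j+1}$.

We obtain a data word of length $O(N)$ with a run that follows $\rho$ on all copies. The runs $\rho$ and $\rho'$ agree on the designated links and on the first and last cut of each segment. Hence, independently for each $l$, we may follow $\rho'$ instead on the $l$-th copies. Since $\rho$ and $\rho'$ differ at a position that is not a pin, this gives $2^N$ runs. ∎

**Lemma 23.** *If no frame has a fork, then there is a $k$ with the following property. Every $k$-strategy contains some $p$ of size at most $N_0$ under which exactly one transition is alive at each position. These transitions form a run.*

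*Proof.* Choose $k\ge k_0(\mathcal A)$ with $k\ge N_0+3+k_0(\mathcal E_\Theta)$ for all frames $\Theta$. Given a $k$-strategy $\mathcal S$, take a decomposition from Proposition 17, with partial run $p$ and frame $\Theta$. At least one transition is alive at each position. Suppose that two distinct transitions $\tau,\tau'$ are alive at a position $t$.

The automaton $\mathcal D_\Theta$ has a run that selects the pins of the decomposition, designates the links in the domain of $p$, and marks $t$. By Lemma 9(b) and (c), two copies of $\mathcal S$ and this run give a $k$-strategy for $\mathcal A\times\mathcal A\times\mathcal D_\Theta$. Apply Lemma 9(d) to its member whose first two components are $p\cup\{t\mapsto\tau\}$ and $p\cup\{t\mapsto\tau'\}$.

The resulting $k_0(\mathcal E_\Theta)$-strategy uses no deleted transition, so it is a strategy for $\mathcal E_\Theta$. By Theorem 18, the frame $\Theta$ has a fork, a contradiction.

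Finally, $p$ extends to any two consecutive or linked positions and the cut or link between them. So the unique alive transitions satisfy all constraints. ∎

*Proof of Theorem 5.* By Fact 7, we can decide whether some frame has a fork. If one does, Lemma 22 applies. Otherwise, take $k$ from Lemma 23.

On input $w$, start with $Z=\emptyset$. As long as there is a $k$-strategy disjoint from $Z$, compute the largest one, search it for a $p$ as in Lemma 23, output the corresponding run, and add $p$ to $Z$.

We show that a run $\rho$ that has not yet been output extends no member of $Z$. This holds initially. If it holds at the start of a round, then the restrictions of $\rho$ of size at most $k$ belong to the current strategy. So if $\rho$ extends the chosen $p$, its transitions are alive under $p$, and $\rho$ is the run output in that round.

Consequently, all runs have been output when the loop stops. Each round uses a new $p$, so there are $O(|w|^{N_0})$ rounds, each taking polynomial time. This bounds both the running time and the ambiguity. ∎

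## 5 Feasible Interpolation with Guarded Regular Predicates

### 5.1 Predicates Recognised by Groups

**Proposition 24.** *If $M$ is a finite group, then every sentence of $\mathrm{EMSO}^2[M]$ is equivalent to a sentence of $\mathrm{EMSO}^2$.*

*Proof.* Let $f$ be the morphism used by the sentence. With additional set variables, guess at each position $x$ the images $f_<(x)$ and $f_\le(x)$ of the prefixes ending just before $x$ and at $x$. The guess can be verified using $+1$. For $x<y$, the factor strictly between $x$ and $y$ has image $f_\le(x)^{-1}f_<(y)$. So each guarded predicate is expressed by a quantifier-free formula. ∎

### 5.2 Predicates Recognised by Other Monoids

A finite monoid that is not a group has an idempotent different from 1, and hence contains $U_1$ as a submonoid. It therefore suffices to treat $U_1$.

An *instance* consists of a modulus $q$ in unary, a bound $\Delta$, and a matrix $(z_{ij})$ with entries in $\{0,\dots,q-1\}$. The rows are numbered from 0, the columns are $1,\dots,m$, and $m\Delta\le q-2$.

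- A *primal solution* consists of bits $s_i$ with $s_0=1$ and numbers $e_j\in\{0,\dots,\Delta\}$ such that $\sum_is_iz_{ij}+e_j\equiv0\pmod q$ for all $j$.
- A *dual solution* consists of bits $y_j$ such that, modulo $q$, the sum $\sum_jz_{ij}y_j$ is 1 for $i=0$ and is 0 for all other $i$.

**Proposition 25.** *There are sentences $\varphi,\psi$ of $\mathrm{EMSO}^2[U_1]$ with no common model, and a polynomial-time map from instances $I$ to data words $w_I$, such that $w_I\models\varphi$ if $I$ has a primal solution and $w_I\models\psi$ if $I$ has a dual solution.*

*Proof.* **The format.** A *block* of index $\varepsilon\in\{1,2\}$ is a word of one of three forms, where $r=r_\varepsilon$ and $\#=\#_\varepsilon$:
$$(r\ \mathsf{open})^+\,\#,\qquad (r\ \mathsf{close})^+\,\#,\qquad r\,r\,r^*\,(r\ \mathsf{err})^*\,\#.$$
We call these opening, closing and error blocks.

A *well-formed* word is a concatenation of blocks, single letters $\mathsf{one},\mathsf{zero},\mathsf{drop}$, and *switches* $\sigma_x\sigma_x$ and $\sigma_y\sigma_y$. It has exactly one error block and exactly one letter $\mathsf{one}$, and the indices of its blocks alternate. Each of its classes is of one of the following kinds:

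- a single position labelled $\#_1$ or $\#_2$;
- a *ruler*, whose letters are alternately $r_1$ and $r_2$, and which begins in the first block and ends in the last;
- a *wire*, which begins with $\mathsf{open}$, $\mathsf{err}$, $\mathsf{one}$ or $\mathsf{zero}$, continues with switch letters, and ends with $\mathsf{close}$ or $\mathsf{drop}$.

**The sentences.** The sentence $\varphi$ says that the word is well formed and that each link $\ell$ of a wire can be given a bit $x_\ell$ with these properties.

1. The wire links starting in one opening block have equal bits, and so do those ending in one closing block.
2. The link starting at $\mathsf{one}$ has bit 1, and the links starting at $\mathsf{zero}$ have bit 0.
3. At a switch $\sigma_x\sigma_x$, the two incoming bits have the same sum as the two outgoing bits. At a switch $\sigma_y\sigma_y$, all four bits are equal.

The sentence $\psi$ says the same for bits $y_\ell$, with two changes. The roles of the two switches are exchanged, and bit 0 is required on the links ending at $\mathsf{drop}$ instead of those starting at $\mathsf{zero}$.

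So far, data automata can check all the conditions. Finally, $\varphi$ contains the conjunct
$$\forall x\forall y\,\big(r_1(x)\wedge x\oplus1=y\ \to\ \neg\widetilde{L}(x,y)\big),\qquad L=\Sigma^*\#_2\Sigma^*,$$
and $\psi$ contains the same conjunct with the indices 1 and 2 exchanged. Each sentence uses one predicate, and it is recognised by $U_1$.

**There is no common model.** In a common model, the last conjuncts force the class successor of a ruler position to lie in the very next block. So every ruler meets every block exactly once. Let $q$ be the number of rulers. Every opening or closing block has exactly $q$ wire positions, and the error block has at most $q-2$.

Give each wire link the weight $x_\ell y_\ell$. At a switch, one of the two bits is constant and the sum of the other is preserved, so the incoming and outgoing weights are equal. The total weight of the first links of the wires therefore equals the total weight of their last links.

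An opening or closing block contributes 0 or $q$ to these totals. The letters $\mathsf{zero}$ and $\mathsf{drop}$ contribute 0, the letter $\mathsf{one}$ contributes 1, and the error block contributes some $E$ with $0\le E\le q-2$. Hence $1+E\equiv0\pmod q$, which is impossible.

**The word $w_I$.** We use $q$ rulers. A *network* on a set of wires is a sequence of switches that can realise any permutation if each switch may either exchange its two wires or leave them in place. The comparisons of bubble sort give one of quadratic length.

Begin with the error block, which opens $m\Delta$ wires. Then, for each row $i$:

- write $m$ opening blocks, and also the letter $\mathsf{one}$ if $i=0$;
- apply a network of switches $\sigma_y\sigma_y$ to these wires;
- allot $z_{ij}$ of them to each column $j$, and drop the rest.

Then, for each column $j$:

- take its allotted wires, $\Delta$ unused error wires, and enough new wires $\mathsf{zero}$ to make their number a multiple of $q$;
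- apply a network of switches $\sigma_x\sigma_x$ to these wires;
- end them in closing blocks.

This word is well formed and satisfies the two conjuncts with guarded predicates.

Given a primal solution, put the bit $s_i$ on all wires of row $i$ until they are dropped or enter the network of a column. Put the bit 1 on exactly $e_j$ error wires of column $j$. The number of ones entering the network of column $j$ is a multiple of $q$, so the network can gather them into full closing blocks. Thus $w_I\models\varphi$.

Given a dual solution, put the bit $y_j$ on all wires of column $j$, and 0 on the dropped wires, from the point where they leave the network of their row. Error wires and wires $\mathsf{zero}$ get the bit of their column throughout. The network of row $i$ must then output $\sum_jz_{ij}y_j$ ones. This number is $qg$ for some $g\le m$, or $qg+1$ if $i=0$. Put the bit 1 on $g$ opening blocks of the row and on the wire $\mathsf{one}$, put 0 on the others, and route the ones through the network. Thus $w_I\models\psi$. ∎

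We use the following decision version of *Learning With Errors* [18]. Let $d$ be the dimension, let $q$ be a prime with $d^3\le q\le2d^3$, and let $m=\lceil2(d+1)\log_2q\rceil$. The input consists of $m$ pairs $(a_j,b_j)\in\mathbb Z_q^d\times\mathbb Z_q$. The task is to distinguish, with probability tending to 1, between:

- independent uniformly random pairs;
- pairs with $b_j=\langle a_j,s\rangle+e_j$ for some $s\in\mathbb Z_q^d$ and integers $|e_j|\le d$.

Rounded Gaussian noise of width $d^{2/3}$ satisfies this bound except with negligible probability. By Regev's theorem [18], a polynomial-time algorithm for this task would therefore give a polynomial-time quantum algorithm that approximates the length of a shortest vector in an arbitrary lattice within a polynomial factor.

**Theorem 26.** *If the sentences of Proposition 25 have a separator in P, then this problem can be solved in polynomial time.*

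*Proof.* Build an instance $I$ with $\Delta=2d$, so that $m\Delta\le q-2$ for large $d$. Row 0 has the entries $-b_j-d$. For each coordinate $i\le d$ and each $0\le l\le\log_2q$, there is a row with the entries $2^la_j(i)$. All entries are reduced modulo $q$.

If $b_j=\langle a_j,s\rangle+e_j$ with $|e_j|\le d$, then the binary digits of $s$ and the numbers $e_j+d$ form a primal solution. So the separator contains $w_I$.

Now let the pairs be uniform. For the nonzero $y\in\{0,1\}^m$, the vectors $\sum_jy_j\,(a_j,\,-b_j-d)$ are uniform in $\mathbb Z_q^{d+1}$. They are pairwise independent, because two distinct nonzero 0/1 vectors are linearly independent over $\mathbb Z_q$. By Chebyshev's inequality, one of them equals $(0,\dots,0,1)$ except with probability at most $q^{d+1}/(2^m-1)$, which tends to 0. Such a $y$ is a dual solution, and then the separator does not contain $w_I$. ∎

Theorem 3 now follows. Its first part is given by Fact 7, Theorem 19 and Proposition 24, and its second part by Proposition 25 and Theorem 26.

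## 6 Conclusion

Unless $\mathrm P=\mathrm{NP}$, a data automaton with an NP-complete language must have exponential ambiguity, and the complement of its language is not recognised by any data automaton. More generally, disjoint $\mathrm{EMSO}^2$ languages are always separable in polynomial time. If Learning With Errors is hard, this property is lost as soon as guarded predicates recognised by a monoid other than a group are allowed. This includes all nontrivial linear bands, for which satisfiability is still decidable.

Three questions remain open. The two sentences of Proposition 25 use different morphisms, and we do not know whether feasible interpolation holds for sentences that share one morphism from $\Sigma^*$ into a linear band. We do not know whether the exponent in Theorem 19 must grow as fast as the bounds for reachability in vector addition systems. Finally, Theorem 5 settles membership for unambiguous data automata, but not whether their inclusion problem is decidable.
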